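# The Sample Complexity of Closeness Testing under Heterogeneous Shuffle and Central Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne and Sun introduced closeness testing in which the two samples have different privacy parameters. They settled the local model, and left open tight bounds in the shuffle and central models, as well as pure privacy in the shuffle model. We determine all feasible pairs of sample sizes in the central model up to constant factors. In the shuffle model we give pure-DP protocols that improve the known bounds polynomially, and we prove lower bounds for arbitrary multi-message protocols. These match up to constants, except for a polylogarithmic factor in one term in one regime.

## 1. Introduction

Group 1 holds $n_1$ i.i.d. samples from $p$, and group 2 holds $n_2$ i.i.d. samples from $q$. Both distributions are on $[k]$, $k\ge2$. With probability at least $2/3$, a tester must accept if $p=q$ and reject if $d_{TV}(p,q)>\alpha$. Group $i$ requires $(\varepsilon_i,\delta_i)$-differential privacy (DP), with $\varepsilon_i\in(0,1]$. Privacy is *pure* if $\delta_i=0$.

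We use the models of [CS24]. In the **central model**, only the decision must be private. In the **shuffle model**, each user sends messages to the shuffler of their own group, and the output of each shuffler must be private. Users may run different randomizers. A *public-coin* protocol has shared randomness and must be private for each value of it. A *private-coin* protocol has none.

### Previous results

For $\varepsilon_2\le\varepsilon_1$, the best previous bounds known to us are those of [CS24]. Their shuffle protocols need $\delta>0$, and we omit factors of $\log(1/\delta)$.

| Model | $n_1$ | $n_2$ |
|---|---|---|
| Shuffle, private coin | $\frac{\sqrt k}{\alpha^2}+\frac{k^{3/4}}{\alpha\varepsilon_1}$ | $(\varepsilon_1/\varepsilon_2)^2n_1$ |
| Shuffle, public coin | $\frac{\sqrt k}{\alpha^2}+\frac{\sqrt k}{\alpha\varepsilon_1}+\frac{k^{2/3}}{\alpha^{4/3}\varepsilon_1^{2/3}}$ | $(\varepsilon_1/\varepsilon_2)^2n_1$ |
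| Central | $\frac{\sqrt k}{\alpha^2}+\frac{k^{2/3}}{\alpha^{4/3}}+\frac{\sqrt k}{\alpha\sqrt{\varepsilon_1}}+\frac{k^{1/3}}{\alpha^{4/3}\varepsilon_1^{2/3}}+\frac1{\alpha\varepsilon_1}$ | $(\varepsilon_1/\varepsilon_2)n_1$ |

Tight bounds were known without privacy [BV15, DK16], and in the central model with $n_1=n_2$ and $\varepsilon_1=\varepsilon_2$ [Zha21]. In the shuffle model, [BCJM21] proves a lower bound of order $k^{2/3}/(\alpha^{4/3}\varepsilon^{2/3})$ for protocols that are robust to drop-outs.

Later work on private two-sample testing treats the local model [MKK24, KBY25] or smooth densities with a single privacy parameter [Kim26]. One shuffler can simulate a central curator [BEGI25]. Our lower bounds show that two separate shufflers cannot.

### New results

Label the groups so that $n:=n_1\le n_2=:m$. No order is assumed between $\varepsilon_1$ and $\varepsilon_2$. Put
$$b_i=n_i\varepsilon_i,\qquad b=\min(b_1,b_2),\qquad \kappa=k/\alpha^2 .$$
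The symbols $\gtrsim,\lesssim$ hide absolute constants. Sufficiency means that the conditions hold with a large enough constant $C$. Lower bounds assume $\alpha\le\alpha_0$, a small absolute constant.

**Theorem 1 (shuffle model).** Consider the conditions
$$\text{(S1)}\ \ n\gtrsim\frac{\sqrt k}{\alpha^2},\qquad \text{(S2)}\ \ b\gtrsim\sqrt\kappa+\frac{\kappa}{\sqrt n},\qquad \text{(S3)}\ \ b_1b_2\gtrsim\frac{k^{3/2}}{\alpha^2}.$$

(a) (S1)–(S2) suffice for a pure-DP public-coin protocol. (S1)–(S3) suffice for a pure-DP private-coin protocol.

(b) Every protocol with $\delta_i\le\varepsilon_i^2/\kappa$ satisfies (S1) and
$$b_2\gtrsim\sqrt\kappa+\frac\kappa{\sqrt n},\qquad b_1\gtrsim\sqrt\kappa+\frac\kappa{\sqrt m}+\frac{\kappa}{\sqrt n\,\log^4\kappa}.$$
If it is private-coin, it also satisfies (S3).

Theorem 1 is tight up to constants whenever $b_2=O(b_1)$ or $m=O(n)$. Otherwise a gap of at most $O(\log^4\kappa)$ remains in one term.

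**Theorem 2 (central model).** The following conditions are sufficient for pure DP, and necessary whenever $\delta_i\le\varepsilon_i$:
$$\text{(C1)}\ \ n\gtrsim\frac{\sqrt k}{\alpha^2},\ \ n^2m\gtrsim\kappa^2;\qquad \text{(C2)}\ \ b\gtrsim\frac1\alpha+\frac{\sqrt{k/n}}{\alpha^2}+\frac\kappa n;\qquad \text{(C3)}\ \ b_2\gtrsim\frac{\kappa^3}{n^4}.$$

These theorems have the following consequences.

* In both shuffle rows of the table, $(\varepsilon_1/\varepsilon_2)^2$ improves to $\varepsilon_1/\varepsilon_2$, with pure privacy and no logarithms.
* When $n_1=n_2$ and $\varepsilon_1=\varepsilon_2$, both shuffle rates in the table are optimal. In particular, public coins provably help.
* Let $\alpha$ be constant, $\varepsilon_1=1$ and $\varepsilon_2=k^{-1/2}$. The optimal total number of users for private-coin shuffle protocols is $\Theta(k)$. The table gives $k^{7/4}$, or $k^{5/4}$ if both groups use $\varepsilon_2$.
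* Let $\alpha$ be constant and $\varepsilon_1=1$. The central bound in the table needs $n_1\gtrsim k^{2/3}$. In fact every $\sqrt k\lesssim n_1\lesssim k^{2/3}$ is feasible, and the optimal $n_2$ is $\Theta\big(k^2/n_1^2+k^3/(n_1^4\varepsilon_2)\big)$.

### Results used

Let $\Psi(s)=1/\alpha+\sqrt{k/s}/\alpha^2+\kappa/s$.

**Fact A** [Zha21, Theorem 7]. There is an $\varepsilon$-DP closeness tester using $s$ samples from each distribution if $s\gtrsim\sqrt k/\alpha^2+\kappa^{2/3}$ and $s\varepsilon\gtrsim\Psi(s)$.

**Fact B** [ASZ18]. An $(\varepsilon,\delta)$-DP uniformity tester with $\delta\le\varepsilon$ and $s$ samples has $s\gtrsim\sqrt k/\alpha^2$ and $s\varepsilon\gtrsim\Psi(s)$.

**Fact C** [ACHST20]. There is $c_0\in(0,1)$ such that, for $2\le k\le K$, a random partition of $[K]$ into $k$ parts retains at least a $c_0\sqrt{k/K}$ fraction of the total variation distance between any two given distributions, with probability at least $c_0$.

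We write $\pi_s$ for the mass function of $\mathrm{Poi}(s)$.

## 2. Shuffle protocols: proof of Theorem 1(a)

### 2.1 A pure-DP counter

This is a variant of the counter of Ghazi, Kumar and Manurangsi [GKM23]. For $\eta,\beta\in(0,1)$, take any integer $B\ge3+\eta^{-1}\ln\frac e{\eta\beta}$, and put $\Lambda=2B/(e^{-3\eta}-e^{-4\eta})$. Define *$\eta$-noise* to be
$$W=(G_++F,\ G_-+F),$$
where the three variables are independent, $\Pr[G_\pm=g]\propto e^{-\eta g}$ for integers $g\ge0$, and $F\sim\mathrm{Poi}(\Lambda e^{-2\eta})$.

**Lemma 3.** Let $\zeta\sim\mathrm{Bernoulli}(1-\beta)$ be independent of $W$. The laws of $W+\zeta\cdot(B+v,B)$, for $v\in\{-1,0,1\}$, are pointwise within a factor $e^{O(\eta)}$ of one another.

*Proof.* Let $H$ be the distribution function of $\mathrm{Poi}(\Lambda)$. Summing over $F$ gives $\Pr[W=(x,y)]\propto e^{-\eta(x+y)}H(\min(x,y))$. Put $j=\min(x,y)-B$. Up to a factor independent of $v$, the mass of $W+\zeta\cdot(B+v,B)$ at $(x,y)$ is
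$$(1-\beta)e^{\eta v}H(j_v)+\beta e^{-2\eta B}H(j+B),\qquad |j_v-j|\le1.$$
We use $\pi_\Lambda(i-1)=(i/\Lambda)\pi_\Lambda(i)$ in two cases.

If $j+B\le e^{-3\eta}\Lambda$, then $H(i-1)\le e^{-3\eta}H(i)$ for $i\le j+B$. Hence $H(j+1)\le\eta\beta e^{-2\eta B}H(j+B)$. The first term is then at most $e\eta$ times the second, which does not depend on $v$.

Otherwise $j-B\ge e^{-4\eta}\Lambda$. For $i\in\{j,j+1\}$ we get $H(i-1)\ge\pi_\Lambda(i)\sum_{l=1}^Be^{-4\eta l}\gtrsim\pi_\Lambda(i)/\eta$. Hence $H(j+1)\le e^{O(\eta)}H(j-1)$. ∎

To sum values $v\in\{-1,0,1\}$, each user draws their own $\zeta$ and sends $\zeta(B+v)$ messages "$+$" and $\zeta B$ messages "$-$". The noise $W$ is infinitely divisible, so the users also send independent shares of it. The shuffled output reveals only the two totals, and is $O(\eta)$-DP by Lemma 3. If every $\zeta$ equals 1, the difference of the totals is the true sum plus independent centred noise of variance $O(\eta^{-2})$.

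To sum vectors, we run one independent counter per coordinate, with tagged messages. Our vectors have one nonzero entry, so changing one datum affects at most two counters. We choose $\beta$ so that, with probability $0.99$, every $\zeta$ in the whole protocol equals 1. It then suffices to analyse accuracy with all $\zeta=1$.

### 2.2 The protocol

Implied constants in this section do not depend on $C$. Let
$$L=\lceil C\kappa^2/n^2\rceil,\qquad R=k/L.$$
By (S1), $L\le k$. Let $\rho$ be the point of $[1,R]$ nearest to $\sqrt R\,b_2/b_1$, and put $r_1=\lceil\rho\rceil$ and $r_2=\lceil R/\rho\rceil$. Then $R\le r_1r_2\le4R$ and
$$\frac{r_2}{b_1^2}+\frac{r_1}{b_2^2}\lesssim\frac1{b^2}+\frac{\sqrt R}{b_1b_2}.\tag{1}$$

Embed $[k]$ in $[L]\times[r_1]\times[r_2]$. Let $\sigma,\tau$ be independent and uniform in polynomial-size 4-wise independent families $\mathcal H_1\subseteq\{\pm1\}^{r_1}$ and $\mathcal H_2\subseteq\{\pm1\}^{r_2}$. Define
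$$D_\ell=\sum_{x,y}\sigma_x\tau_y\,(p-q)(\ell,x,y),\qquad s_\ell=\sum_{x,y}(p+q)(\ell,x,y).$$

The protocol runs 200 independent repetitions in parallel. Each group is split into 600 equal batches, three per repetition. Counters of group $i$ use $\eta=c\varepsilon_i$ for a small constant $c$.

In the first batch, a user with datum $(\ell,x,y)$ contributes the unit vector $e_\ell$. Dividing by the batch sizes and adding the two groups' results gives an estimate $\tilde s$ of $s$. The other two batches give estimates $\hat D,\hat D'$ of $D$, with the same signs, as follows.

*Public coins.* The signs are public, and the user contributes $\sigma_x\tau_ye_\ell$.

*Private coins.* Each group compresses along its own axis, and the analyser applies the other group's signs afterwards.

1. For every $\sigma'\in\mathcal H_1$, group 1 sums the vectors $\sigma'_xe_{(\ell,y)}$.
2. A designated user of group 1 draws $\sigma$ and sends its name. This user also adds independent $(\eta/|\mathcal H_1|)$-noise to every counter with $\sigma'\ne\sigma$. We take $B$ large enough for both noise levels.
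3. Group 2 does the same with $\tau$ and the vectors $\tau'_ye_{(\ell,x)}$.
4. The analyser contracts group 1's $\sigma$-sum with $\tau$ and group 2's $\tau$-sum with $\sigma$, divides by the batch sizes, and subtracts.

For each fixed choice of signs, the privacy loss of a user in group $i$ is at most $O(\eta)+|\mathcal H_i|\cdot O(\eta/|\mathcal H_i|)\le\varepsilon_i$. The signs are independent of the data, so both protocols are pure DP.

Put $\omega^2=1/b^2$ for public coins, and $\omega^2=1/b^2+\sqrt R/(b_1b_2)$ for private coins. Given the signs, $\tilde s,\hat D,\hat D'$ are independent and unbiased. The noise is independent across $\ell$, and the vectors $\pm e_\ell$ have diagonal second-moment matrices. By (1), each estimate therefore has covariance
$$\preceq O(1)\operatorname{diag}(v),\qquad v_\ell=s_\ell/n+\omega^2.$$
The choice of $L$, (S2), and (for private coins) (S3) give
$$L\omega^4+\frac1{Ln^2}\lesssim\frac1{C\kappa^2}.\tag{2}$$
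Indeed, $L/b^4\le1/b^4+C\kappa^2/(n^2b^4)$ and $LR/(b_1b_2)^2=k/(b_1b_2)^2$.

### 2.3 The test

Let $h=1/L+\omega$, and note that $h\ge\omega\ge1/n$. In each repetition compute
$$w_\ell=\frac1{1+|\tilde s_\ell|/h},\qquad Z=\sum_\ell w_\ell\hat D_\ell\hat D'_\ell .$$
Given the signs and $w$, the mean of $Z$ is $\mu=\sum w_\ell D_\ell^2$. Write $A=\operatorname{diag}(w)$, $\Sigma=\operatorname{Cov}(\hat D)$ and $V=\sum w_\ell^2v_\ell^2$. The conditional variance of $Z$ is
$$\operatorname{tr}(A\Sigma A\Sigma)+2D^\top A\Sigma AD\lesssim V+\mu\sqrt V.\tag{3}$$

**Weights.** We have $\mathbb E|\tilde s_\ell|\lesssim s_\ell+1/n+\omega$, so $\mathbb E\sum1/w_\ell\lesssim L$.

If $|\tilde s_\ell|\ge s_\ell/2$, then $w_\ell s_\ell\le2h$. By Chebyshev's inequality the opposite event has probability $O(v_\ell/s_\ell^2)$. Thus
$$\mathbb E\,w_\ell^2s_\ell^2\lesssim\min(s_\ell^2,\ h^2+v_\ell)\lesssim hs_\ell .$$
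Since $\omega/n^2\le\omega^2/n\le L\omega^4+1/(Ln^2)$, (2) gives
$$\mathbb EV\lesssim h/n^2+L\omega^4\lesssim1/(C\kappa^2).\tag{4}$$

**Signal.** Suppose $d_{TV}(p,q)>\alpha$. Let $f_\ell$ be the Euclidean norm of the block $(p-q)(\ell,\cdot,\cdot)$. Then $f:=\sum f_\ell\ge2\alpha/\sqrt{r_1r_2}\ge\alpha/\sqrt R$.

Four-wise independence gives $\mathbb ED_\ell^2=f_\ell^2$ and $\mathbb ED_\ell^4\le9f_\ell^4$. By the inequalities of Hölder and Minkowski, $\mathbb E\|D\|_1\ge f/3$ and $\mathbb E\|D\|_1^2\le f^2$. By Paley–Zygmund, $\|D\|_1\ge f/6$ with probability at least $1/36$.

So with probability $0.99$ some repetition has such signs. In the first one, Cauchy–Schwarz and Markov's inequality give, with probability $0.99$,
$$\mu\ge\frac{\|D\|_1^2}{\sum1/w_\ell}\ge\frac{c_1\alpha^2}{RL}=\frac{c_1}\kappa$$
for an absolute constant $c_1>0$.

Reject if some repetition has $Z\ge c_1/(2\kappa)$. If $p=q$, then $\mu=0$. By (3), (4), and the inequalities of Markov and Chebyshev, the error under either hypothesis is at most $0.04+O(C^{-1/2})$. ∎

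**Remark.** The designated user must follow the protocol, which the model of [CS24] assumes of all users. No such user is needed with public coins. Nor is one needed when $n_i\gtrsim\sqrt k/\alpha^2+k^{3/4}/(\alpha\varepsilon_i)$ for both groups, since (2) then holds with $L=k$ and no signs.

## 3. The central tester: sufficiency in Theorem 2

Fix a large constant $K$, and then take $C$ large in terms of $K$.

If $n^3\ge K\kappa^2$, apply Fact A with $\varepsilon=b/(2n)\le\varepsilon_1$ to group 1 and a random $n$-subset of group 2. By amplification by subsampling, group 2 has privacy parameter $\ln(1+\frac nm(e^\varepsilon-1))\le\varepsilon_2$.

Now let $n^3<K\kappa^2$. Put $N=n/100$ and $M=K\kappa^2/N^2$. By (C1), $N\le M\le\min(k,m/100)$. Take random subsamples of sizes $\mathrm{Poi}(N)$ and $\mathrm{Poi}(M)$ from the two groups. If either group is too small, which has probability at most $0.02$, output a fair coin.

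We use the statistic of [CDVV14, BV15]. Its low sensitivity for equal sample sizes was observed in [ASZ18]. We show that this one statistic has low sensitivity and small variance throughout the unequal range.

Let $\rho=N/(N+M)$. Give each sample from $p$ the mark $1-\rho$, and each sample from $q$ the mark $-\rho$. If symbol $i$ occurs $T$ times, with marks $\xi_1,\dots,\xi_T$, set
$$Z_i=\frac1T\sum_{j\ne l}\xi_j\xi_l\quad(Z_i=0\text{ if }T=0),\qquad Z=\sum_iZ_i.$$

**Sensitivity.** The double sum has absolute value at most $T(T-1)$, and adding a mark changes it by at most $2T$. So adding a mark changes $Z_i$ by at most 3. Replacing a sample changes $Z$ by at most 6.

**Mean.** Under Poisson sampling the $Z_i$ are independent, and $T\sim\mathrm{Poi}(t)$ with $t=Np_i+Mq_i$. Given $T$, the marks are i.i.d. with mean $d$ and variance $v$, where
$$|d|\,t=\frac{NM}{N+M}|p_i-q_i|\ge\frac N2|p_i-q_i|,\qquad v\le\min(\tfrac14,\ \rho+|d|).$$
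We have $\mathbb E[Z_i\mid T]=d^2(T-1)_+$ and $\mathbb E(T-1)_+=t-1+e^{-t}\ge t^2/(t+2)$. Thus $\mathbb EZ=0$ if $p=q$. If $d_{TV}(p,q)>\alpha$, Cauchy–Schwarz gives
$$\mathbb EZ\ge\frac{N^2\|p-q\|_1^2}{4(N+M+2k)}\ge\frac{N^2}{4\kappa}=:G.$$

**Variance.** For $T\ge2$,
$$\operatorname{Var}(Z_i\mid T)=\frac{2T(T-1)v^2+4T(T-1)^2vd^2}{T^2}\le2\rho^2T+5d^2(T-1).$$
Also $|d|\le1$ and $\operatorname{Var}((T-1)_+)\le\min(t,t^2)\le3\,\mathbb E(T-1)_+$. Therefore
$$\operatorname{Var}Z\le2N^2/M+8\,\mathbb EZ=32G^2/K+8\,\mathbb EZ.$$

**Decision.** Reject with probability $0.1+0.8\min(1,(2Z/G)_+)$. The constant $K$ is large, and $G$ is large by (S1), so Chebyshev's inequality gives error below $1/3$.

Changing a sample that is used changes the rejection probability by at most $10/G$. A given sample of group 2 is used with probability at most $M/m$. Both outputs always have probability at least $0.1$. The tester is therefore pure DP with parameters
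$$\frac{100}G\lesssim\frac\kappa{n^2}\qquad\text{and}\qquad\frac{100M}{mG}\lesssim\frac{K\kappa^3}{n^4m}.$$
By (C2) and (C3), these are at most $\varepsilon_1$ and $\varepsilon_2$. ∎

## 4. Necessity in Theorem 2

Simulating one group with uniform samples turns a closeness tester into a uniformity tester for the other group. In either model, Fact B therefore gives
$$n\gtrsim\sqrt k/\alpha^2,\qquad b_1\gtrsim\Psi(n),\qquad b_2\gtrsim1/\alpha.\tag{5}$$
For bounded $k$, (5) implies all our lower bounds. From now on $k$ exceeds a large constant, and $a:=1000\alpha\le1/2$.

### 4.1 Poisson experiments

Now put $N=100n$, $M=100m$ and $\lambda=N/k$. For nonnegative vectors $P,Q$, draw independent counts $X_i\sim\mathrm{Poi}(NP_i)$ and $Y_i\sim\mathrm{Poi}(MQ_i)$. Pad the multiset $X$ with a fixed symbol to size at least $n$, order it randomly, and give the first $n$ entries to group 1. Treat $Y$ likewise.

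If $\|P\|_1,\|Q\|_1\ge1/4$, each list is within total variation $0.001$ of an i.i.d. sample from the normalised vector. Under the natural coupling, increasing a count by one changes at most one entry of the list.

One changed entry in group 2 changes the acceptance probability by at most $3\varepsilon_2$. This gives a form of the coupling method of [ASZ18]. If two experiments can be coupled with the same $X$ and with second vectors $Q,Q'$, their acceptance probabilities differ by at most
$$300\,b_2\,\mathbb E\|Q-Q'\|_1.\tag{6}$$

A *light–heavy instance* (cf. [CDVV14, DK16]) is a null and an alternative prior, each with i.i.d. coordinates $(P_i,Q_i)$, such that:

* each coordinate is *light* with probability at least $3/4$, and then $Q_i=1/k$;
* under the null, $P=Q$;
* under the alternative, light coordinates have $P_i=(1\pm a)/k$ with fair signs, and $\mathbb E\|P\|_1\le2$.

Under the alternative, with probability $0.98$, each sign occurs at least $k/4$ times and $\|P\|_1\le200$. Then $\|P-cQ\|_1\ge a/2$ for every scalar $c$, so the normalised vectors are at distance at least $a/800>\alpha$. A tester's acceptance probabilities under the two priors thus differ by at least $1/4$.

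### 4.2 Condition (C2)

Let $P_i=(1+a\theta_i)/k$ and $Q_i=(1+a\theta'_i)/k$ with fair signs. Under the null $\theta'=\theta$, and under the alternative they are independent. In the latter case, with high probability, each sign pattern occurs at least $k/5$ times. Then $\|P-cQ\|_1\ge2a/5$ for all $c$, and the acceptance gap is again at least $1/4$.

The law of $X$ is the same in both experiments. Given $X$, couple the two versions of each $\theta'_i$ optimally. They differ with probability
$$\tfrac12d_{TV}(\pi_{\lambda(1+a)},\pi_{\lambda(1-a)})\lesssim a\min(\lambda,\sqrt\lambda).$$
By (6), $b_2a^2\min(\lambda,\sqrt\lambda)\gtrsim1$. With (5), this is (C2).

### 4.3 Conditions (C1) and (C3)

For $4/k\le h\le1/N$, let a coordinate be heavy with probability $1/(kh)$, and then set $P_i=Q_i=h$. Put
$$\Delta=\tfrac12(\pi_{\lambda(1+a)}+\pi_{\lambda(1-a)})-\pi_\lambda .$$
Since $\|\partial_s^2\pi_s\|_1\le4$, we have $\|\Delta\|_1\le2a^2\lambda^2$.

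Differentiate the identity $\sum_x\pi_s(x)\pi_t(x)/\pi_u(x)=e^{(s-u)(t-u)/u}$ twice in each of $s$ and $t$. This gives $\sum_x(\partial_s^2\pi_s(x))^2/\pi_u(x)\le20/u^2$ for $s\le u\le1$. By Taylor's theorem, the $\chi^2$-divergence of the alternative law of $X_i$ from its null law is at most
$$kh\sum_x\frac{\Delta(x)^2}{\pi_{Nh}(x)}\le kh\,\frac{5a^4\lambda^4}{(Nh)^2}\lesssim\frac1k\cdot\frac{n^2}{\kappa^2h}.\tag{7}$$

**(C1).** This non-private bound is due to [BV15], and we include the short proof. If $M\ge k/4$, it follows from (5). Otherwise take $h=1/M$. Including $Y_i$ multiplies the bound (7) by $\sum_y\pi_{M/k}(y)^2/\pi_1(y)\le e$. Tensorising over the $k$ coordinates forces $n^2m\gtrsim\kappa^2$.

**(C3).** Take $h=C'n^2/\kappa^2$ for a large constant $C'$. By (5), $h\ge4/k$. If $h>1/N$, then $n^3\gtrsim\kappa^2$, and (C3) follows from (C2). Otherwise, by (7), the two laws of $X$ are within total variation $1/10$.

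Form a hybrid experiment: draw $X$ from the null, and draw $Q$ from its conditional law given $X$ under the alternative. The hybrid is within $1/10$ of the alternative.

For one coordinate $(X_i,Q_i)$, both the null and the hybrid are within $\|\Delta\|_1/2$ of the alternative. They have the same $X_i$-marginal, so they can be coupled with $X$ equal and $\mathbb E\|Q-Q'\|_1\le2ka^2\lambda^2h$. Now (6) gives $1\lesssim b_2ka^2\lambda^2h\lesssim b_2n^4/\kappa^3$. ∎

## 5. Shuffle lower bounds: proof of Theorem 1(b)

Condition (S1) is in (5). We prove the rest in a stronger model. Each group has its own trusted curator, who sends an arbitrary $(\varepsilon_i,\delta_i)$-DP message $S_i$ to the analyser. The curators use independent randomness, apart from any public coins. Until the last step we need only $\delta_i\le\varepsilon_i^2/k$.

If laws $\mu,\mu'$ satisfy the $(\varepsilon,\delta)$-DP inequalities in both directions, clipping their likelihood ratio to $[e^{-\varepsilon},e^\varepsilon]$ gives
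$$\mu'-\mu=u\mu+r,\qquad|u|\le e^\varepsilon-1,\qquad\|r\|_1\le2\delta.\tag{8}$$

### 5.1 Information bounds

Assume $k=2d$, leaving a symbol unused if necessary. Let $\theta$ be uniform on $[-1,1]^d$, and let $p_\theta$ give masses $(1\pm a\theta_j)/k$ to the $j$th pair of symbols. The condition $d_{TV}(p_\theta,p_{\theta'})\le\alpha$ means $\|\theta-\theta'\|_1\le d/500$. So for every fixed $\theta'$,
$$\Pr_\theta[d_{TV}(p_\theta,p_{\theta'})\le\alpha]\le(d/500)^d/d!\le e^{-d}.\tag{9}$$

**Lemma 4.** Fix the public coins, let both groups sample from $p_\theta$, and put $I_i=I(\theta;S_i)$. Then
$$I_i\lesssim b_i^2/\kappa,\qquad I(S_1;S_2)\lesssim\min\{I_1,\ I_2,\ nI_2/\kappa,\ mI_1/\kappa\}.$$

*Proof.* The first bound combines the score argument of [CWZ23, CCV24] with a log-Sobolev inequality, as in [ALPC19].

Fix $\theta$, and let $x_1,\dots,x_{n_i}$ be the samples of group $i$. The score $g(x)=\nabla_\theta\ln p_\theta(x)$ has mean zero, norm at most $2a$, and covariance $\preceq(3a^2/k)\mathrm{Id}$. The score of the message is $U(S_i)=\mathbb E[\sum_tg(x_t)\mid S_i]$, of norm at most $2an_i$. Put
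$$J=\mathbb E\|U(S_i)\|^2=\sum_t\mathbb E\langle U(S_i),g(x_t)\rangle.$$
Resampling $x_t$ gives a message with the same law that is independent of $x_t$. Comparing the two messages by (8) and applying Cauchy–Schwarz gives
$$J\le2n_i\varepsilon_i\sqrt{3a^2J/k}+8\delta_ia^2n_i^2 .$$
Hence $J\le28a^2b_i^2/k$.

The uniform measure on the cube is a 1-Lipschitz image of the standard Gaussian. It therefore satisfies $\operatorname{Ent}f\le\frac12\mathbb E[\|\nabla f\|^2/f]$. Apply this to the likelihood of each message and integrate over messages. This gives $I_i\le\frac12\mathbb E_\theta J\lesssim b_i^2/\kappa$.

Data processing gives $I(S_1;S_2)\le\min(I_1,I_2)$. With $x_t$ now the samples of group 1, it also gives
$$I(S_1;S_2)\le\sum_{t\le n}I(x_t;S_2\mid x_{<t}).$$
Let $\theta'=\mathbb E[\theta\mid S_2,x_{<t}]$ and $\theta''=\mathbb E[\theta\mid x_{<t}]$. Since $p_\theta$ is affine in $\theta$, the $t$th term equals
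$$\mathbb E\,\mathrm{KL}(p_{\theta'}\|p_{\theta''})\le(3a^2/k)\,\mathbb E\|\theta'-\theta''\|^2.$$
Given $x_{<t}$, the coordinates of $\theta$ are independent and lie in $[-1,1]$. Hoeffding's lemma and the Donsker–Varadhan inequality give
$$\mathbb E\|\theta'-\theta''\|^2\le2I(\theta;S_2\mid x_{<t})\le2I_2,$$
where the last step uses the independence of $x_{<t}$ and $S_2$ given $\theta$. So $I(S_1;S_2)\lesssim nI_2/\kappa$. The remaining bound is symmetric. ∎

Giving the groups independent parameters replaces the joint law of $(S_1,S_2)$ by the product of its marginals. By (9), for some value of the public coins the analyser distinguishes these laws with gap at least $1/4$. Pinsker's inequality gives $I(S_1;S_2)\ge1/8$. Thus $I_1,I_2\ge1/8$, and Lemma 4 gives
$$b_2\gtrsim\sqrt\kappa+\kappa/\sqrt n,\qquad b_1\gtrsim\sqrt\kappa+\kappa/\sqrt m.\tag{10}$$

### 5.2 Private coins: condition (S3)

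We adapt Babai and Kimmel's argument for the equality function [BK97]. The idea is that $O(I_2)$ copies of the first message approximately determine $\theta$.

Let $A(s,y)\in[0,1]$ be the acceptance probability on messages $s,y$. Let $\nu_\theta$ be the law of $S_2$ under $p_\theta$, and let $\bar\nu=\mathbb E\nu_\theta$. The set
$$\mathcal G=\{\theta:\mathrm{KL}(\nu_\theta\|\bar\nu)\le10I_2\}$$
has prior probability at least $0.9$.

Given $\theta$, draw $t=\lceil100(10I_2+4)\rceil$ independent copies $S^1,\dots,S^t$ of $S_1$. Set
$$\hat A(y)=\frac1t\sum_jA(S^j,y),\qquad e(y)=\hat A(y)-\mathbb E[A(S_1,y)\mid\theta].$$
Hoeffding's inequality gives $\mathbb E\exp(te(y)^2)\le3$ for every $y$. So with probability at least $0.9$ we have $\int\exp(te^2)\,d\bar\nu\le30$. On this event, Donsker–Varadhan gives, simultaneously for all $\theta'\in\mathcal G$,
$$\int e^2\,d\nu_{\theta'}\le\frac{10I_2+\ln30}t\le0.01 .$$
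Hence $\int\hat A\,d\nu_{\theta'}$ is within $0.1$ of the protocol's acceptance probability on $(p_\theta,p_{\theta'})$. This step uses the absence of public coins.

Output any $\hat\theta\in\mathcal G$ with $\int\hat A\,d\nu_{\hat\theta}\ge1/2$, if there is one. With probability at least $0.8$, the true $\theta$ qualifies and every qualifying point has $d_{TV}(p_\theta,p_{\hat\theta})\le\alpha$. By (9) and Fano's inequality,
$$0.8d-\ln2\le I(\theta;S^1,\dots,S^t)\le tI_1.$$
Since $I_2\ge1/8$, we get $I_1I_2\gtrsim k$. Lemma 4 now gives $b_1b_2\gtrsim\kappa\sqrt k$, which is (S3).

### 5.3 The remaining bound on $b_1$

We show $b_1\gtrsim\kappa/(\sqrt n\log^4\kappa)$, even if the analyser knows $q$. Use the Poisson experiment of §4.1, and first suppose $\lambda=N/k\le1/4$.

Choose an integer $D=O(\log k)$ with $24\cdot4^{D+1}/(D+1)!\le k^{-2}$. If $D^4a^2\lambda>1$, then $n\gtrsim\kappa/D^4$, and (10) suffices. So assume $D^4a^2\lambda\le1$.

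**The instance.** We use the standard duality between moment matching and polynomial approximation. Let
$$\Gamma(f)=\tfrac12f(\lambda(1+a))+\tfrac12f(\lambda(1-a))-f(\lambda).$$
For polynomials of degree at most $D$, Markov's polynomial inequality gives $|\Gamma(f)|\le2D^4a^2\lambda^2\sup_{[0,1]}|f|$. Also $\Gamma(1)=0$. By Hahn–Banach and Carathéodory, $\Gamma$ agrees on these polynomials with a signed measure $w(\nu_+-\nu_-)$. Here $\nu_\pm$ are finitely supported probability measures on $[0,1]$, and $0\le w\le D^4a^2\lambda^2$.

Let a coordinate be heavy with probability $\lambda$, and then draw $NQ_i\sim\nu_+$. Under the alternative, a heavy coordinate has $NP_i\sim\nu_-$ with probability $\rho=(1-\lambda)w/\lambda\le1$, and has $P_i=Q_i$ otherwise. This is a light–heavy instance.

Let $V_i$ record $Q_i$ and whether $i$ is heavy. Its law is the same under both hypotheses. Let $\Delta_v$ be the alternative minus the null mass function of $X_i$ given $V_i=v$.

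Use the norm $\|g\|_*=\sum_xe^x|g(x)|$. Since $\partial_s\pi_s(x)=\pi_s(x-1)-\pi_s(x)$, we have $\|\partial_s^j\pi_s\|_*\le6\cdot4^j$ for $s\in[0,1]$. Consequently
$$\mathbb E\|\Delta_{V_i}\|_*^2\lesssim a^4\lambda^4+\lambda\rho^2\lesssim D^8a^4\lambda^3,\qquad\|\mathbb E\Delta_{V_i}\|_*\le k^{-2}.\tag{11}$$
For the second bound, $\mathbb E\Delta_{V_i}$ is the integral of $\pi_s$ against $(1-\lambda)(\Gamma-w\nu_++w\nu_-)$. This signed measure has norm at most 4 and annihilates the degree-$D$ Taylor polynomial of $s\mapsto\pi_s$.

**Interpolation.** Fix the public coins. Let each coordinate independently follow the alternative with probability $t$, and the null otherwise. Let $\phi(t)$ be the acceptance probability.

Averaging over group 2, the analyser accepts with some probability $A(S_1,V)\in[0,1]$. Let $\bar A(X,V)$ be its average over $S_1$ given $X$. Put $z(v)=\Pr_t[X_i=0\mid V_i=v]\ge1/e$. Differentiating the product law and using $\sum_x\Delta_v(x)=0$ gives
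$$\phi'(t)=\mathbb E_t\sum_i\frac{\mathbf 1\{X_i=0\}}{z(V_i)}\sum_x\Delta_{V_i}(x)\big(\bar A(X+xe_i,V)-\bar A(X,V)\big).$$

Apply group privacy and (8) to the inputs $X$ and $X+xe_i$. This gives functions $u_{i,x}(X,S_1)$ bounded by $\varepsilon_1e^x$, and remainders of mass at most $2\delta_1e^x$. Therefore
$$|\phi'(t)|\le\mathbb E_t\Big|\sum_i\xi_i\Big|+2\delta_1k\,\mathbb E\|\Delta_{V_1}\|_*,$$
where
$$\xi_i=\frac{\mathbf 1\{X_i=0\}}{z(V_i)}\sum_x\Delta_{V_i}(x)\,u_{i,x}(X,S_1).$$

The curator sees $V$ only through $X$. So, given $(X,S_1)$, the $V_i$ are independent, and hence so are the $\xi_i$. Given $X_i=0$, the law of $V_i$ is its prior reweighted by $z/\mathbb Ez$. Thus
$$\big|\mathbb E_t[\xi_i\mid X,S_1]\big|\le e\,\varepsilon_1\|\mathbb E\Delta_{V_i}\|_*,\qquad\mathbb E_t\xi_i^2\le e^2\varepsilon_1^2\,\mathbb E\|\Delta_{V_i}\|_*^2 .$$
By (11) and $\delta_1\le\varepsilon_1^2/k$,
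$$|\phi'(t)|\lesssim\varepsilon_1D^4a^2\sqrt{k\lambda^3}+\frac1k\lesssim\frac{D^4b_1\sqrt n}\kappa+\frac1k .$$
For some value of the public coins, $|\phi(1)-\phi(0)|\ge1/4$. Since $k$ is large, we conclude that
$$b_1\gtrsim\frac{\kappa}{\sqrt n\log^4k}\qquad\text{when }n\le k/400.\tag{12}$$

**The case $n>k/400$.** By Fact C and repetition on fresh samples, there is an absolute integer $T\ge1$ with the following property. For every $K\ge k$, the protocol yields a public-coin protocol on $[K]$ with distance $\alpha'=\alpha\sqrt{K/k}/c_0$, sample sizes $Tn$ and $Tm$, and the same privacy parameters.

Take $K=400Tn$. If $\alpha'>\alpha_0$, then $n\gtrsim\kappa$, and (10) suffices. Otherwise $K\le\kappa$, so $\delta_i\le\varepsilon_i^2/K$, and (12) applies to the new protocol. Since $K/\alpha'^2=c_0^2\kappa$, it gives $b_1\gtrsim\kappa/(\sqrt n\log^4\kappa)$. This completes the proof of Theorem 1. ∎
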